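\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OT}{\Omega_T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\bv}{\mathbf{v}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}\newcommand{\ff}{\mathbf{f}}
\newcommand{\be}{\mathbf{e}}\newcommand{\bj}{\mathbf{j}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bL}{\mathbf{L}}
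\newcommand{\bN}{\mathbf{N}}\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bphi}{\boldsymbol{\varphi}}

\begin{document}

\title[Weak solutions for the Spalart--Allmaras model]{Existence of weak solutions for the unsteady Spalart--Allmaras turbulence model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the incompressible Navier--Stokes equations, closed by the Spalart--Allmaras model, have a global weak solution for large data in every bounded three-dimensional domain with no-slip conditions. The equation for the working viscosity holds without a defect measure. The stress tensor may contain Spalart's quadratic correction, which is not monotone. Its coefficient may take any non-negative value for which the system is parabolic, including the standard one.
\end{abstract}

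\maketitle

\section{Introduction}

This paper is devoted to the solvability of the system
\begin{equation}\label{system}
\begin{aligned}
\partial_t\bv+\Div(\bv\otimes\bv)-\Div\bS+\nabla\pi&=\ff&&\text{in }\OT,\\
\Div\bv&=0&&\text{in }\OT,\\
\partial_tb+\Div(b\,\bv)-\tfrac1\sigma\Div\big((\nu+b)\nabla b\big)&=\tfrac\gamma\sigma|\nabla b|^2+R&&\text{in }\OT,
\end{aligned}
\end{equation}
subject to the boundary conditions
\begin{equation}\label{bc}
\bv=\mathbf 0,\quad b=0\qquad\text{on }I\times\partial\Omega
\end{equation}
and the initial conditions
\begin{equation}\label{ic}
\bv(0)=\bv_0,\quad b(0)=b_0\qquad\text{in }\Omega.
\end{equation}
The fluid occupies a bounded domain $\Omega\subset\R^3$ during a finite time interval $I=(0,T)$, and $\OT:=I\times\Omega$. The unknowns are the mean velocity $\bv$, the mean pressure $\pi$ and the working viscosity $b\ge0$, often written $\tilde\nu$, which determines the eddy viscosity $\nu_t(b)$. The body force $\ff$, the molecular viscosity $\nu>0$ and the constants $\sigma,\gamma$ are given. The tensor $\bS$ is the sum of the viscous and the modelled Reynolds stress, and $R$ accounts for production and destruction of turbulence. This closure is due to Spalart and Allmaras \cite{SA}. It is one of the standard models of computational aerodynamics and the basis of detached-eddy simulation (cf.~\cite{DDES}).

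The stress is $\bS=\bS(\nu_t(b),\nabla\bv)$, where
\begin{equation}\label{stress}
\bS(\mu,\bL):=2(\nu+\mu)\bD-4c_r\,\mu\,\bN(\bL),\qquad
\bN(\bL):=\frac{\bW\bD-\bD\bW}{|\bL|}.
\end{equation}
Here $\bD$ and $\bW$ are the symmetric and the skew-symmetric part of $\bL$, and $\bN(\mathbf 0):=\mathbf 0$. The original model has $c_r=0$. The choice $c_r=0.3$ gives the quadratic constitutive relation of \cite{Sp}, known as QCR2000. With the wall distance $d(x):=\operatorname{dist}(x,\partial\Omega)$, the vorticity magnitude $\omega:=\sqrt2\,|\bW|$ and $\chi:=b/\nu$, the remaining relations of the standard model without trip term are (cf.~\cite{SA}, \cite{AJS}, \cite{TMR})
\begin{equation}\label{SAmodel}
\begin{gathered}
\nu_t(b)=b\,f_{v1},\qquad
R=b\,\Big(c_{b1}(1-f_{t2})\tilde S+c_{b1}f_{t2}\,a-c_{w1}\kappa^2f_w\,a\Big),\\
a=\frac{b}{\kappa^2d^2},\qquad
\tilde S=\max\{\omega+a f_{v2},\,0.3\,\omega\},\qquad
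r=\min\Big\{\frac a{\tilde S},10\Big\},\\
f_{v1}=\frac{\chi^3}{\chi^3+7.1^3},\qquad
f_{v2}=1-\frac{\chi}{1+\chi f_{v1}},\qquad
f_{t2}=1.2\,e^{-\chi^2/2},\\
f_w=g\Big(\frac{65}{g^6+64}\Big)^{1/6},\qquad g=0.7\,r+0.3\,r^6,
\end{gathered}
\end{equation}
with $r:=10$ if $\tilde S=0$. The constants are $\sigma=2/3$, $\gamma=0.622$, $c_{b1}=0.1355$, $\kappa=0.41$ and $c_{w1}=c_{b1}\kappa^{-2}+(1+\gamma)/\sigma$. Only a few features of \eqref{SAmodel} matter for the analysis, and we isolate them in Assumptions \ref{assS} and \ref{assR}.

The existence theory for turbulence closures has concentrated on other models. Those based on the turbulent kinetic energy are treated in \cite{Le}, \cite{BLM}, \cite{CL}, and Kolmogorov's two-equation model in \cite{BM}, \cite{MN}. For unsteady three-dimensional flows these works obtain the equation for the turbulent energy as an inequality or with a defect measure, or they replace it by the balance of total energy. For the algebraic Baldwin--Lomax model see \cite{BB}. We are not aware of any existence theorem for \eqref{system}--\eqref{SAmodel}, even for $c_r=0$. We prove that global weak solutions exist for large data whenever $0\le c_r\le1/(2\sqrt2)$, with all equations of \eqref{system} satisfied as identities (Theorem~\ref{main}). For larger $c_r$ the system ceases to be parabolic (Remark~\ref{sharp}).

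Since $R$ and $\bS$ are nonlinear in $\nabla\bv$, we need almost everywhere convergence of the velocity gradients. For generalized Newtonian fluids this is provided by the Lipschitz truncation (cf.~\cite{DRW}, \cite{BDS}). That method requires a bound for the stresses in the dual of the space in which the gradients are bounded. Here the gradients are bounded in $L^2$, but no such bound is available for the stresses, because the eddy viscosity may be unbounded. Moreover, $\bS$ is not monotone if $c_r>0$. We therefore truncate only after a blow-up which freezes the eddy viscosity. The frozen stress turns out to be monotone up to a term with vanishing divergence. A second difficulty is the term $|\nabla b|^2$, which is merely bounded in $L^1$. We exclude concentrations in it by means of a conservative form of the diffusion terms, which goes back to \cite{SA}.

Section~\ref{prelim} fixes the notation and the assumptions and contains the two compactness tools. In Section~\ref{easy} we solve the momentum equation for a prescribed Lipschitz eddy viscosity by the theory of monotone operators. This is used in Section~\ref{approx} to construct approximate solutions. The main theorem is stated and proved in Section~\ref{secmain}.

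\section{Preliminaries}\label{prelim}

\subsection{Notation and function spaces}

The letter $c$ stands for constants whose value is irrelevant. Vectors and tensors are printed in boldface. We write $\bA:\bL=A_{ij}L_{ij}$, $|\bL|^2=\bL:\bL$, $[\bA,\bL]=\bA\bL-\bL\bA$, $(\nabla\bv)_{ij}=\partial_jv_i$ and $(\bv\otimes\bu)_{ij}=v_iu_j$. The symmetric part of $\nabla\bv$ is $\bD\bv$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. The variables of integration are usually omitted.

No regularity of $\partial\Omega$ is assumed. Let $\mathcal V$ be the space of solenoidal fields in $C_0^\infty(\Omega)$, and let $H$, $V$ and $V_3$ be its closures in $L^2$, $W^{1,2}$ and $W^{1,3}$. Smooth solenoidal fields with compact support in a space-time set $U$ form the space $C^\infty_{0,\Div}(U)$. For $X=V$ or $X=W_0^{1,2}(\Omega)$ we put
\[
\mathcal W(X):=\{u\in L^2(I;X)\mid\partial_tu\in L^2(I;X^*)\}.
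\]
This space embeds continuously into $C(\bar I;L^2(\Omega))$ and compactly into $L^2(\OT)$ (cf.~\cite{Ze}, \cite{Si}). For $\bw\in V$ and $\mu\in W^{1,\infty}(\R^3)$, integration by parts and density give
\begin{equation}\label{korn}
\int_\Omega\mu\,\nabla\bw^\top:\nabla\bw=-\int_\Omega\partial_i\mu\,w_j\,\partial_jw_i.
\end{equation}
In particular $2\|\bD\bw\|_2^2=\|\nabla\bw\|_2^2$.

We denote by $\eta_\eps$ a standard radial mollifier in the space variables. Functions on $\Omega$ are extended by zero before they are mollified. Parabolic cylinders are written $Q_\rho(t_0,x_0):=(t_0-\rho^2,t_0+\rho^2)\times B_\rho(x_0)$ and $Q_\rho:=Q_\rho(0,0)$. Finally, $T_n(s):=\max\{-n,\min\{s,n\}\}$, and for $b\ge0$ we set
\begin{equation}\label{Theta}
h(b):=(\nu+b)^\gamma,\qquad\Theta(b):=\int_0^bh(s)\,ds.
\end{equation}
Note that $h\ge\nu^\gamma$ and $(\nu+b)h'(b)=\gamma h(b)$. For $0\le\gamma\le1$ the derivative $h'$ is bounded.

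\subsection{The stress tensor, the eddy viscosity and the source term}

In the rest of the paper $\nu>0$, $\sigma>0$ and $\gamma\in[0,1]$ are fixed, and the following two assumptions are in force.

\begin{assumption}\label{assS}
The stress tensor is given by \eqref{stress} with $0\le c_r\le\frac1{2\sqrt2}$. The function $\nu_t$ is continuous on $[0,\infty)$ and satisfies $0\le\nu_t(b)\le b$.
\end{assumption}

\begin{assumption}\label{assR}
The source term $R=R(x,b,\bL)$ is a continuous function on $\Omega\times[0,\infty)\times\R^{3\times3}$ with
\begin{equation}\label{Rbound}
-c\,b\,\Big(|\bL|+\frac{b}{d(x)^2}\Big)\le R(x,b,\bL)\le c\,b\,|\bL|.
\end{equation}
\end{assumption}

\begin{lemma}\label{lemSA}
The relations \eqref{stress}, \eqref{SAmodel} with $c_r\in\{0,\,0.3\}$ satisfy both assumptions.
\end{lemma}

\begin{proof}
Assumption \ref{assS} is clear. The functions $f_{v2}$, $f_{t2}$ and $f_w$ are bounded, and $f_{v2}\le1$. Hence $0\le\tilde S\le\omega+a$ and $|R|\le c\,b\,(\omega+a)$. This gives the lower bound in \eqref{Rbound} and the continuity of $R$ at $b=0$. For $b>0$ the function $r=a/\max\{\tilde S,a/10\}$ is continuous, and so is $R$.

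If $a\le2\omega$, the upper bound follows as well. Let $a>2\omega$. Then $\tilde S\le\frac32a$, so that $r\ge\frac23$ and $g\ge\frac7{15}$. Since $f_w$ increases with $g$, and $f_w\ge g$ for $g\le1$, we get $f_w\ge\frac7{15}$. Distinguishing the cases $f_{t2}\le1$ and $1<f_{t2}\le1.2$ we find $(1-f_{t2})\tilde S+f_{t2}a\le\frac32a$. Finally, $c_{w1}\kappa^2>0.544>4c_{b1}$. Therefore $R\le c_{b1}\,a\,b\,(\frac32-\frac{28}{15})\le0$.
\end{proof}

\begin{remark}
We used only that $\tilde S$ is continuous and lies between $0$ and $\omega+a$. Thus the limiter of \cite{AJS} is covered too. One may also replace $d$ in \eqref{SAmodel} by a continuous length $\tilde d(x,b,\bL)$ with $\min\{d,\ell\}\le\tilde d\le d$ for some $\ell>0$. This includes detached-eddy simulation with a fixed filter width and its delayed version \cite{DDES}.
\end{remark}

For $c_r\mu>0$ the map $\bS(\mu,\cdot)$ is not monotone, because it takes symmetric values and depends on $\bW$. The next lemma says that $\bL\mapsto\bS(\mu,\bL)-(\nu+\mu)\bL^\top$ is strongly monotone.

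\begin{lemma}\label{lemS}
The map $\bN$ is Lipschitz continuous. For $\mu\ge0$ and $\bL,\bH\in\R^{3\times3}$ we have $\bS(\mu,\bL):\bL=2(\nu+\mu)|\bD|^2$ and
\begin{equation}\label{mono}
\big(\bS(\mu,\bL+\bH)-\bS(\mu,\bL)\big):\bH\ge\nu|\bH|^2+(\nu+\mu)\,\bH^\top:\bH.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bZ$ be skew-symmetric and let $\bE$ be symmetric with eigenvalues $\lambda_i$. In an eigenbasis of $\bE$ we have $[\bZ,\bE]_{ij}=Z_{ij}(\lambda_j-\lambda_i)$. Hence $[\bZ,\bE]$ is symmetric and
\begin{equation}\label{comm}
[\bZ,\bE]:\bE=0,\qquad|[\bZ,\bE]|\le\sqrt2\,|\bZ|\,|\bE|.
\end{equation}
In particular $\bN(\bL):\bL=0$. The map $\bN$ is positively homogeneous of degree one and smooth away from the origin, so it is Lipschitz continuous. We claim that
\begin{equation}\label{Nprime}
\big(\bN'(\bL)\bH\big):\bH\le\tfrac1{\sqrt2}|\bH|^2\qquad\text{for }\bL\ne\mathbf 0.
\end{equation}
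We may assume $|\bL|^2=|\bD|^2+|\bW|^2=1$. Let $\bE$ and $\bZ$ be the symmetric and the skew-symmetric part of $\bH$. Then
\[
\bN'(\bL)\bH=[\bZ,\bD]+[\bW,\bE]-(\bD:\bE+\bW:\bZ)\,[\bW,\bD].
\]
Put $\bZ':=\bZ-(\bW:\bZ)\bW$, and note that $|\bZ'|\le|\bZ|$ since $|\bW|\le1$. By \eqref{comm},
\[
\big(\bN'(\bL)\bH\big):\bH=\big[\bZ'-(\bD:\bE)\bW,\bD\big]:\bE.
\]
This vanishes if $\bD=\mathbf 0$. Otherwise write $\bE=\xi\,\bD/|\bD|+\bY$ with $\xi\in\R$ and $\bY:\bD=0$. The commutator is orthogonal to $\bD$, so the last expression is at most
\begin{align*}
\sqrt2\,|\bD|\big(|\bZ|+|\xi|\,|\bD|\,|\bW|\big)|\bY|
&\le\sqrt2\,\big(|\bD|\,|\bZ|+|\bW|\,|\xi|\big)|\bY|\\
&\le\sqrt2\,\big(|\bZ|^2+\xi^2\big)^{1/2}|\bY|\le\tfrac1{\sqrt2}|\bH|^2.
\end{align*}
This proves \eqref{Nprime}. Integrating along the segment from $\bL$ to $\bL+\bH$, we see that the left-hand side of \eqref{mono} is at least $2(\nu+\mu)|\bE|^2-2\sqrt2\,c_r\mu|\bH|^2$. It remains to use $2|\bE|^2=|\bH|^2+\bH^\top:\bH$ and $2\sqrt2\,c_r\le1$.
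\end{proof}

\begin{remark}\label{sharp}
Equality holds in \eqref{Nprime} for the plane strain $\bL=\be_1\otimes\be_1-\be_2\otimes\be_2$ and the simple shear $\bH=\be_2\otimes\be_1$. For these tensors
\[
\big(\partial_\bL\bS(\mu,\bL)\bH\big):\bH=\nu+(1-2\sqrt2\,c_r)\mu.
\]
If $c_r>1/(2\sqrt2)\approx0.354$, this is negative for large $\mu$. The principal part of the linearized momentum equation then acts on shear waves as a backward heat operator. Thus Assumption \ref{assS} describes exactly the parabolic range of non-negative $c_r$.
\end{remark}

\subsection{Auxiliary results}

We need two classical facts about the Stokes system. Let $1<s<\infty$, and let $\bF\in L^s(Q_1)$ be extended by zero. On $\Sigma:=(-1,1)\times\R^3$ the problem
\begin{equation}\label{stokes}
\partial_t\bz-\Delta\bz+\nabla p=\Div\bF,\qquad\Div\bz=0,\qquad\bz(-1)=\mathbf 0
\end{equation}
is solved by $p=\Delta^{-1}\Div\Div\bF$ and Duhamel's formula. This solution is linear in $\bF$ and does not depend on $s$. The $L^s$-theory of the Riesz transforms and of the heat equation (cf.~\cite{St}, \cite[Chapter IV]{LSU}) yields
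\begin{equation}\label{CZ}
\|\bz\|_{L^s(\Sigma)}+\|\nabla\bz\|_{L^s(\Sigma)}+\|p\|_{L^s(\Sigma)}\le c_s\|\bF\|_{L^s(Q_1)}.
\end{equation}
The second fact concerns the homogeneous system.

\begin{lemma}\label{interior}
Let $\by_m\in L^s(-1,1;W^{1,s}(B_1))$ be solenoidal with $\by_m\to\mathbf 0$ in $L^s(Q_1)$. Suppose that $\int_{Q_1}\by_m\cdot\partial_t\bphi=\int_{Q_1}\nabla\by_m:\nabla\bphi$ for all $\bphi\in C^\infty_{0,\Div}(Q_1)$. Then $\nabla\by_m\to\mathbf 0$ in $L^s(Q_{3/4})$.
\end{lemma}

\begin{proof}
Testing with curls shows that $\curl\by_m$ solves the heat equation in $Q_1$. It tends to zero in the sense of distributions, hence locally uniformly. For almost every $t$ we have $-\Delta\by_m=\curl\curl\by_m$, and consequently
\[
\|\nabla\by_m(t)\|_{L^s(B_{3/4})}\le c\,\|\by_m(t)\|_{L^s(B_{7/8})}+c\,\|\curl\by_m(t)\|_{L^s(B_{7/8})}.
\]
Integration in time gives the assertion.
\end{proof}

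The following theorem takes over the role of the solenoidal Lipschitz truncation of \cite{BDS}, to which it is closely related. It requires no bound that is uniform in time, which matters because such bounds are lost in the blow-up. In the proof we truncate the gradient and restore the differential constraint by a singular integral, as in the decomposition lemmas of \cite{FMP} and \cite{FM2}.

\begin{theorem}\label{compact}
Let $\bA:\R^{3\times3}\to\R^{3\times3}$ be continuous with $|\bA(\bH)|\le c\,|\bH|$ and $\bA(\bH):\bH\ge\nu|\bH|^2$, and let $1<s<2$. Let $\bw_m$ be solenoidal fields such that $\bw_m\to\mathbf 0$ in $L^2(Q_1)$ and $(\nabla\bw_m)$ is bounded in $L^2(Q_1)$. Suppose that $\bG_m\to\mathbf 0$ in $L^s(Q_1)$ and
\begin{equation}\label{weq}
\int_{Q_1}\bw_m\cdot\partial_t\bphi=\int_{Q_1}\big(\bA(\nabla\bw_m)+\bG_m\big):\nabla\bphi
\qquad\text{for all }\bphi\in C^\infty_{0,\Div}(Q_1).
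\end{equation}
Then $\nabla\bw_m\to\mathbf 0$ in $L^1(Q_{1/2})$.
\end{theorem}

\begin{proof}
The hypotheses are inherited by subsequences, so it suffices to find one subsequence with the asserted property. We may assume that
\[
\alpha_k:=\lim_{m\to\infty}\int_{\{|\nabla\bw_m|\le k\}}|\nabla\bw_m|^2
\]
exists for all $k\in\mathbb N$. These numbers increase to a finite limit $\alpha$. Choose $\lambda_m\to\infty$ so slowly that
\[
\bH_m:=\nabla\bw_m\,\mathbf 1_{\{|\nabla\bw_m|\le\lambda_m\}}
\]
satisfies $\int_{Q_1}|\bH_m|^2\to\alpha$. Then $\int_{\{|\bH_m|>k\}}|\bH_m|^2\to\alpha-\alpha_k$ for every $k$, so $(|\bH_m|^2)$ is uniformly integrable. Since $s<2$, both $\nabla\bw_m-\bH_m$ and $\bA(\nabla\bw_m)-\bA(\bH_m)$ tend to zero in $L^s(Q_1)$. Set
\[
\bF_m:=\bA(\bH_m)-\bH_m,\qquad
\bF_m':=\bA(\nabla\bw_m)-\nabla\bw_m+\bG_m-\bF_m.
\]
Then $\bF_m'\to\mathbf 0$ in $L^s(Q_1)$, and we may assume $\bF_m\rightharpoonup\bF$ in $L^2(Q_1)$. As $\nabla\bw_m\rightharpoonup\mathbf 0$, the limit of \eqref{weq} reads
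\begin{equation}\label{Flimit}
\int_{Q_1}\bF:\nabla\bphi=0\qquad\text{for all }\bphi\in C^\infty_{0,\Div}(Q_1).
\end{equation}

Let $(\bz_m,p_m)$ and $(\bz_m',p_m')$ be the solutions of \eqref{stokes} with data $\bF_m-\bF$ and $\bF_m'$. By \eqref{CZ}, $\bz_m'$ and $\nabla\bz_m'$ tend to zero in $L^s(\Sigma)$, while $\bz_m$, $\nabla\bz_m$ and $p_m$ tend to zero weakly in $L^2(\Sigma)$. The equation bounds $\partial_t\bz_m$ in $L^2(-1,1;W^{-1,2}(\R^3))$. Hence $\bz_m\to\mathbf 0$ in $L^2(Q_1)$ by the Aubin--Lions lemma. For every $\eps>0$ the sequence $(\bF_m-\bF)$ is the sum of a sequence bounded in $L^4(Q_1)$ and a sequence of $L^2$-norm at most $\eps$. Applying \eqref{CZ} with the exponents $4$ and $2$, we see that $(|\nabla\bz_m|^2)$ is uniformly integrable on $Q_1$.

By \eqref{weq} and \eqref{Flimit}, Lemma \ref{interior} applies to $\by_m:=\bw_m-\bz_m-\bz_m'$. It shows that $\nabla\bz_m-\bH_m\to\mathbf 0$ in $L^s(Q_{3/4})$. Vitali's theorem improves this to
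\begin{equation}\label{close}
\nabla\bz_m-\bH_m\to\mathbf 0\qquad\text{in }L^2(Q_{3/4}).
\end{equation}
Let $0\le\zeta\in C_0^\infty(Q_{3/4})$ with $\zeta=1$ on $Q_{1/2}$. The field $\zeta\bz_m$ is an admissible test function in the equation for $\bz_m$, and we obtain
\begin{align*}
\int_{Q_1}\zeta\,(\nabla\bz_m+\bF_m-\bF):\nabla\bz_m
&=\frac12\int_{Q_1}|\bz_m|^2\partial_t\zeta+\int_{Q_1}p_m\,\bz_m\cdot\nabla\zeta\\
&\quad-\int_{Q_1}(\nabla\bz_m+\bF_m-\bF):(\bz_m\otimes\nabla\zeta).
\end{align*}
The right-hand side tends to zero, and so does $\int_{Q_1}\zeta\,\bF:\nabla\bz_m$. Moreover, $\nabla\bz_m+\bF_m=\bA(\bH_m)+(\nabla\bz_m-\bH_m)$. Thus \eqref{close} yields $\int_{Q_1}\zeta\,\bA(\bH_m):\bH_m\to0$. Consequently $\bH_m\to\mathbf 0$ in $L^2(Q_{1/2})$, which proves the assertion.
\end{proof}

Our second tool removes the defect measure from the equation for $b$. For given $\bv$, $b$, $b_0$, a function $R$ on $\OT$, $\Phi\in\{\operatorname{id},\Theta\}$ and $\psi\in C_0^\infty([0,T)\times\Omega)$ we put
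\begin{equation}\label{Ldef}
\begin{aligned}
\mathcal L_\Phi(\psi):={}&-\int_{\OT}\Phi(b)\,\partial_t\psi-\int_\Omega\Phi(b_0)\,\psi(0)-\int_{\OT}R\,\Phi'(b)\,\psi\\
&+\int_{\OT}\Big(\tfrac1\sigma(\nu+b)\Phi'(b)\nabla b-\Phi(b)\bv\Big)\cdot\nabla\psi.
\end{aligned}
\end{equation}

\begin{lemma}\label{defect}
Let $\bv\in L^2(I;V)\cap L^\infty(I;H)$ and $0\le b_0\in L^3(\Omega)$. Let $0\le b\in L^6(\OT)$ with $(1+b)\nabla b\in L^2(\OT)$, and let $R\in L^{3/2}(I\times K)$ for all compact $K\subset\Omega$. Let $\mathfrak m$ be a non-negative Radon measure on $[0,T)\times\Omega$. If
\begin{equation}\label{two}
\mathcal L_{\operatorname{id}}(\psi)=\frac\gamma\sigma\int_{\OT}|\nabla b|^2\psi+\int\psi\,d\mathfrak m
\qquad\text{and}\qquad\mathcal L_\Theta(\psi)=0
\end{equation}
for all $\psi\in C_0^\infty([0,T)\times\Omega)$, then $\mathfrak m=0$.
\end{lemma}

\begin{proof}
Since $\bv\in L^{10/3}(\OT)$, the flux $\bj:=\frac1\sigma(\nu+b)\nabla b-b\,\bv$ belongs to $L^2(\OT)$. We indicate convolution with $\eta_\eps$ by a subscript and set
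\[
G_\eps:=\Div\bj_\eps+R_\eps+\tfrac\gamma\sigma\big(|\nabla b|^2\big)_\eps.
\]
Let $d(x)>\eps$. The first identity in \eqref{two} gives, for almost every $t$,
\[
b_\eps(t,x)=(b_0)_\eps(x)+\int_0^tG_\eps(\tau,x)\,d\tau+\int_{[0,t]\times\Omega}\eta_\eps(x-y)\,d\mathfrak m(\tau,y).
\]
The last term is non-decreasing in $t$. We extend $b_\eps(\cdot,x)$ by $(b_0)_\eps(x)$ to negative times and apply the chain rule for functions of bounded variation (cf.~\cite[Theorem 3.96]{AFP}). As $\Theta'=h\ge\nu^\gamma$, we get for $\psi\ge0$ and small $\eps$
\begin{equation}\label{chain}
-\int_{\OT}\Theta(b_\eps)\,\partial_t\psi-\int_\Omega\Theta\big((b_0)_\eps\big)\psi(0)
\ge\int_{\OT}h(b_\eps)\,G_\eps\,\psi+\nu^\gamma\int\psi_\eps\,d\mathfrak m.
\end{equation}
Recall that $h'$ is bounded. On the support of $\psi$ we therefore have $h(b_\eps)\to h(b)$ in $L^6$ and $\nabla h(b_\eps)\to\nabla h(b)$ in $L^2$, as well as $\bj_\eps\to\bj$ in $L^2$ and $R_\eps\to R$ in $L^{3/2}$. Using Fatou's lemma for the quadratic term we find
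\[
\liminf_{\eps\to0}\int_{\OT}h(b_\eps)\,G_\eps\,\psi
\ge-\int_{\OT}\bj\cdot\nabla\big(h(b)\psi\big)+\int_{\OT}h(b)\Big(R+\frac\gamma\sigma|\nabla b|^2\Big)\psi.
\]
The identity $(\nu+b)h'=\gamma h$ gives
\[
\bj\cdot\nabla h(b)=\tfrac\gamma\sigma h(b)|\nabla b|^2-\bv\cdot\nabla\big(b\,h(b)-\Theta(b)\big),
\]
and both terms on the right are integrable. Hence the quadratic terms cancel. Since $\Div\bv=0$, the above lower bound equals
\[
-\int_{\OT}\Big(\tfrac1\sigma(\nu+b)h(b)\nabla b-\Theta(b)\bv\Big)\cdot\nabla\psi+\int_{\OT}h(b)\,R\,\psi.
\]
Letting $\eps\to0$ in \eqref{chain} we arrive at $0=\mathcal L_\Theta(\psi)\ge\nu^\gamma\int\psi\,d\mathfrak m$ for all $\psi\ge0$.
\end{proof}

\section{The easy case of a prescribed eddy viscosity}\label{easy}

\begin{theorem}\label{thmeasy}
Let $\bv_0\in H$ and $\ff\in L^2(\OT)$. Let $0\le\mu\in L^\infty(I;W^{1,\infty}(\R^3))$, and let $\bu\in L^\infty(I\times\R^3)$ be solenoidal. Then there is a unique $\bv\in\mathcal W(V)$ with $\bv(0)=\bv_0$ and
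\begin{equation}\label{easyeq}
\langle\partial_t\bv,\bphi\rangle+\int_\Omega\big(\bS(\mu,\nabla\bv)-\bv\otimes\bu\big):\nabla\bphi=\int_\Omega\ff\cdot\bphi
\end{equation}
for all $\bphi\in V$ and almost every $t$. For all $t\in\bar I$ it satisfies
\begin{equation}\label{energy}
\frac12\|\bv(t)\|_2^2+\int_0^t\!\!\int_\Omega2(\nu+\mu)|\bD\bv|^2=\frac12\|\bv_0\|_2^2+\int_0^t\!\!\int_\Omega\ff\cdot\bv.
\end{equation}
If coefficients $(\mu_k,\bu_k)$ of this kind are bounded in the above spaces and converge to $(\mu,\bu)$ almost everywhere, then the corresponding solutions converge to $\bv$ in $L^2(I;V)$.
\end{theorem}

\begin{proof}
The integral on the left of \eqref{easyeq} defines operators $\mathcal A(t):V\to V^*$. They are measurable in $t$, uniformly Lipschitz continuous, and vanish at the origin. Let $\bv_1,\bv_2\in V$ and $\bw:=\bv_1-\bv_2$. We have $\int_\Omega\bw\otimes\bu:\nabla\bw=0$. Hence \eqref{mono} and \eqref{korn} imply
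\begin{equation}\label{garding}
\begin{aligned}
\langle\mathcal A(t)\bv_1-\mathcal A(t)\bv_2,\bw\rangle
&\ge\nu\|\nabla\bw\|_2^2-\|\nabla\mu(t)\|_\infty\|\bw\|_2\|\nabla\bw\|_2\\
&\ge\frac\nu2\|\nabla\bw\|_2^2-\lambda\|\bw\|_2^2,
\end{aligned}
\end{equation}
where $\lambda$ depends only on $\nu$ and on the bound for $\nabla\mu$. The substitution $\bv=e^{\lambda t}\tilde\bv$ therefore leads to strongly monotone, Lipschitz continuous operators. For these the Cauchy problem with data in $H$ and $L^2(I;V^*)$ has exactly one solution in $\mathcal W(V)$ (cf.~\cite[Theorem 30.A]{Ze}). Testing with $\bv$ and using Lemma \ref{lemS} gives \eqref{energy}.

Let $\bv_k$ be the solution belonging to $(\mu_k,\bu_k)$. We test the difference of the two equations with $\bv_k-\bv$. By \eqref{garding} for $(\mu_k,\bu_k)$ and Gronwall's lemma,
\[
\|\bv_k-\bv\|_{L^2(I;V)}\le c\,\big\|\bS(\mu_k,\nabla\bv)-\bS(\mu,\nabla\bv)-\bv\otimes(\bu_k-\bu)\big\|_{L^2(\OT)}.
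\]
The right-hand side tends to zero by dominated convergence.
\end{proof}

By \eqref{energy} and Poincar\'e's inequality there is a constant $K_1$, independent of $\mu$ and $\bu$, such that
\begin{equation}\label{vbound}
\|\bv\|_{L^\infty(I;H)}+\|\bv\|_{L^2(I;V)}\le K_1.
\end{equation}

\section{Approximate solutions of the system}\label{approx}

We mollify the eddy viscosity and the transporting velocity, and we cut off the source term. The scalar equation is solved for $\Theta(b)$, because in this variable the term $|\nabla b|^2$ disappears.

\begin{theorem}\label{thmapprox}
Let $\bv_0\in H$, $0\le b_0\in L^3(\Omega)$, $\ff\in L^2(\OT)$ and $n\in\mathbb N$. Then there exist $\bv_n\in\mathcal W(V)$ and a bounded function $0\le b_n\in L^2(I;W_0^{1,2}(\Omega))\cap C(\bar I;L^2(\Omega))$ with $\bv_n(0)=\bv_0$ and $b_n(0)=T_n(b_0)$, which have the following properties. Put
\[
\mu_n:=\eta_{1/n}*\nu_t(b_n),\qquad\bu_n:=\eta_{1/n}*\bv_n,\qquad
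R_n:=\frac{T_n\big(h(b_n)R(\cdot,b_n,\nabla\bv_n)\big)}{h(b_n)}.
\]
Then $\bv_n$ solves \eqref{easyeq} with the coefficients $\mu_n,\bu_n$. For every $\Phi\in C^2([0,\infty))$ with $\Phi(0)=0$ and every $\psi\in C_0^\infty(\Omega)$, the function $\int_\Omega\Phi(b_n)\psi$ is absolutely continuous on $\bar I$ and
\begin{equation}\label{renorm}
\begin{aligned}
\frac d{dt}\int_\Omega\Phi(b_n)\psi
&+\int_\Omega\Big(\tfrac1\sigma(\nu+b_n)\Phi'(b_n)\nabla b_n-\Phi(b_n)\bu_n\Big)\cdot\nabla\psi\\
&+\frac1\sigma\int_\Omega\big((\nu+b_n)\Phi''(b_n)-\gamma\Phi'(b_n)\big)|\nabla b_n|^2\psi
=\int_\Omega R_n\Phi'(b_n)\psi.
\end{aligned}
\end{equation}
If also $\Phi'(0)=0$, the same holds for $\psi\equiv1$.
\end{theorem}

\begin{proof}
We use Schauder's theorem. Let $K_2:=\Theta(n)+nT$, and consider the closed convex set
\[
\mathcal K:=\big\{(\bw,\vartheta)\in L^2(I;H)\times L^2(\OT)\ \big|\ \|\bw\|_{L^\infty(I;H)}\le K_1,\ |\vartheta|\le K_2\big\}.
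\]
For $(\bw,\vartheta)\in\mathcal K$ put $\beta:=\Theta^{-1}(\max\{\vartheta,0\})$, $\mu:=\eta_{1/n}*\nu_t(\beta)$ and $\bu:=\eta_{1/n}*\bw$. These coefficients satisfy the hypotheses of Theorem \ref{thmeasy}, with bounds that are uniform on $\mathcal K$. Let $\bv$ be the solution given by that theorem. Next, let $\theta\in\mathcal W(W_0^{1,2}(\Omega))$ be the unique solution of the linear parabolic problem
\begin{equation}\label{thetaeq}
\langle\partial_t\theta,\psi\rangle+\frac1\sigma\int_\Omega(\nu+\beta)\nabla\theta\cdot\nabla\psi+\int_\Omega\psi\,\bu\cdot\nabla\theta
=\int_\Omega T_n\big(h(\beta)R(\cdot,\beta,\nabla\bv)\big)\psi
\end{equation}
for all $\psi\in W_0^{1,2}(\Omega)$, with $\theta(0)=\Theta(T_n(b_0))$. Testing with the positive part of $\pm\theta-\Theta(n)-nt$ shows $|\theta|\le K_2$. In view of \eqref{vbound}, the map $(\bw,\vartheta)\mapsto(\bv,\theta)$ sends $\mathcal K$ into itself. Its range is bounded in $\mathcal W(V)\times\mathcal W(W_0^{1,2}(\Omega))$, hence relatively compact.

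To prove continuity let $(\bw_k,\vartheta_k)\to(\bw,\vartheta)$ in $\mathcal K$. Along a subsequence $\beta_k$, $\mu_k$ and $\bu_k$ converge almost everywhere. By Theorem \ref{thmeasy}, $\nabla\bv_k\to\nabla\bv$ in $L^2(\OT)$. Thus the coefficients and the right-hand sides in \eqref{thetaeq} are uniformly bounded and converge in measure. Every weak limit of $(\theta_k)$ then solves \eqref{thetaeq} and so equals $\theta$. Together with compactness this yields the continuity.

Let $(\bv_n,\theta)$ be a fixed point. By \eqref{Rbound} we have $R(x,0,\bL)=0$, so the source in \eqref{thetaeq} vanishes where $\theta\le0$. Testing with $\min\{\theta,0\}$ gives $\theta\ge0$. Hence $b_n:=\beta$ satisfies $\theta=\Theta(b_n)$. It has the stated regularity because $\Theta^{-1}$ is smooth on $[0,K_2]$.

Finally, we test \eqref{thetaeq} with $\psi\,\Phi'(b_n)/h(b_n)=\psi\,(\Phi\circ\Theta^{-1})'(\theta)$. In both cases of the statement this function lies in $L^2(I;W_0^{1,2}(\Omega))$. The chain rule in $\mathcal W(W_0^{1,2}(\Omega))$, the identity
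\[
(\nu+b)\,h\,\big(\Phi'/h\big)'=(\nu+b)\Phi''-\gamma\Phi'
\]
and $\Div\bu_n=0$ lead to \eqref{renorm}.
\end{proof}

\section{Proof of the main theorem}\label{secmain}

\begin{theorem}[Main Theorem]\label{main}
Let $\Omega\subset\R^3$ be a bounded domain, $T\in(0,\infty)$, $\nu,\sigma>0$ and $\gamma\in[0,1]$. Let Assumptions \ref{assS} and \ref{assR} hold. Then for all $\bv_0\in H$, $0\le b_0\in L^3(\Omega)$ and $\ff\in L^2(\OT)$ the problem \eqref{system}--\eqref{ic} has a weak solution
\begin{gather*}
\bv\in L^\infty(I;H)\cap L^2(I;V),\\
0\le b\in L^\infty(I;L^3(\Omega)),\qquad b,\,b^2\in L^2(I;W_0^{1,2}(\Omega)).
\end{gather*}
That is, for all $\bphi\in C^\infty_{0,\Div}([0,T)\times\Omega)$ and $\psi\in C_0^\infty([0,T)\times\Omega)$,
\begin{equation}\label{weakv}
-\int_{\OT}\bv\cdot\partial_t\bphi+\int_{\OT}\big(\bS(\nu_t(b),\nabla\bv)-\bv\otimes\bv\big):\nabla\bphi
=\int_{\OT}\ff\cdot\bphi+\int_\Omega\bv_0\cdot\bphi(0)
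\end{equation}
and
\begin{equation}\label{weakb}
\begin{aligned}
-\int_{\OT}b\,\partial_t\psi&+\int_{\OT}\Big(\tfrac1\sigma(\nu+b)\nabla b-b\,\bv\Big)\cdot\nabla\psi\\
&=\int_{\OT}\Big(\tfrac\gamma\sigma|\nabla b|^2+R(\cdot,b,\nabla\bv)\Big)\psi+\int_\Omega b_0\,\psi(0).
\end{aligned}
\end{equation}
Moreover, for almost every $t\in I$,
\begin{equation}\label{enineq}
\frac12\|\bv(t)\|_2^2+\int_0^t\!\!\int_\Omega2\big(\nu+\nu_t(b)\big)|\bD\bv|^2\le\frac12\|\bv_0\|_2^2+\int_0^t\!\!\int_\Omega\ff\cdot\bv.
\end{equation}
In particular this applies to the Spalart--Allmaras model \eqref{stress}, \eqref{SAmodel} with its standard constants, both for $c_r=0$ and for $c_r=0.3$.
\end{theorem}

\begin{proof}
The last assertion follows from Lemma \ref{lemSA}. Let $(\bv_n,b_n)$ be the solutions from Theorem \ref{thmapprox}. All constants below are independent of $n$.

\smallskip
\emph{A priori estimates.}
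By \eqref{vbound}, $(\bv_n)$ is bounded in $L^\infty(I;H)\cap L^2(I;V)$, and thus in $L^{10/3}(\OT)$. The function $R_n$ lies between $0$ and $R(\cdot,b_n,\nabla\bv_n)$, so it obeys the bounds \eqref{Rbound}. We use \eqref{renorm} with $\psi\equiv1$ and $\Phi(b)=b^3/3$. For this choice $(\nu+b)\Phi''-\gamma\Phi'\ge b^2$. The inequalities of H\"older, Sobolev and Young give
\begin{align*}
\frac13\frac d{dt}\|b_n\|_3^3+\frac1{4\sigma}\|\nabla b_n^2\|_2^2
&\le c\int_\Omega|\nabla\bv_n|\,b_n^3\le c\,\|\nabla\bv_n\|_2\|b_n\|_3\|b_n^2\|_6\\
&\le\frac1{8\sigma}\|\nabla b_n^2\|_2^2+c\,\|\nabla\bv_n\|_2^2\big(1+\|b_n\|_3^3\big).
\end{align*}
By Gronwall's lemma, $(b_n)$ is bounded in $L^\infty(I;L^3(\Omega))$ and $(b_n^2)$ is bounded in $L^2(I;W_0^{1,2}(\Omega))$. Since $\|b_n\|_6^6\le\|b_n\|_3^2\|b_n^2\|_6^2$, both $(b_n)$ and $(\mu_n)$ are bounded in $L^6(\OT)$. Next we take $\Phi(b)=b^2/2$, for which $(\nu+b)\Phi''-\gamma\Phi'\ge\nu$. This yields
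\[
\frac\nu\sigma\int_{\OT}|\nabla b_n|^2\le\frac12\|b_0\|_2^2+c\int_{\OT}|\nabla\bv_n|\,b_n^2\le c.
\]
It follows that $\bS_n:=\bS(\mu_n,\nabla\bv_n)$ is bounded in $L^{3/2}(\OT)$, and that $R_n$ is bounded in $L^{3/2}(I\times K)$ for every compact $K\subset\Omega$. Hence \eqref{easyeq} bounds $\partial_t\bv_n$ in $L^{3/2}(I;V_3^*)$. Likewise, \eqref{renorm} with $\Phi=\operatorname{id}$ bounds $\partial_tb_n$ in $L^1(I;W^{-2,2}(B))$ for every ball $B$ with $\bar B\subset\Omega$.

\smallskip
\emph{Convergent subsequences.}
We apply the Aubin--Lions lemma (cf.~\cite[Corollary 4]{Si}) and interpolation. This gives a subsequence and functions $\bv$, $b$ in the asserted spaces such that, with $\mu:=\nu_t(b)$,
\begin{equation}\label{conv}
\begin{aligned}
\bv_n\to\bv,\quad\bu_n&\to\bv&&\text{in }L^3(\OT),\\
b_n\to b,\quad\mu_n&\to\mu&&\text{a.e.\ and in }L^q(\OT)\text{ for all }q<6,\\
\nabla\bv_n\rightharpoonup\nabla\bv,\quad\nabla b_n&\rightharpoonup\nabla b&&\text{in }L^2(\OT),\\
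\bS_n&\rightharpoonup\overline\bS&&\text{in }L^{3/2}(\OT),\\
|\nabla\bv_n-\nabla\bv|&\rightharpoonup\delta&&\text{in }L^2(\OT).
\end{aligned}
\end{equation}
We may further assume that
\[
|\nabla\bv_n-\nabla\bv|^2\overset{*}{\rightharpoonup}\Lambda,\qquad
\tfrac\gamma\sigma|\nabla b_n-\nabla b|^2\overset{*}{\rightharpoonup}\mathfrak m
\]
as measures on $\overline{\OT}$, where $\Lambda$ and $\mathfrak m$ are finite and non-negative. Note that $\bC_n:=\bv\otimes\bv-\bv_n\otimes\bu_n\to\mathbf 0$ in $L^{3/2}(\OT)$. Passing to the limit in \eqref{easyeq} we obtain \eqref{weakv} with $\overline\bS$ in place of $\bS(\mu,\nabla\bv)$. Subtraction gives
\begin{equation}\label{diff}
\int_{\OT}(\bv_n-\bv)\cdot\partial_t\bphi=\int_{\OT}\big(\bS_n-\overline\bS+\bC_n\big):\nabla\bphi
\qquad\text{for all }\bphi\in C^\infty_{0,\Div}(\OT).
\end{equation}

\smallskip
\emph{Convergence of the velocity gradients.}
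We show that $\delta=0$ by the blow-up method (cf.~\cite{FM1}). Lebesgue's differentiation theorem and the weak type estimate for the maximal function of a measure are valid for parabolic cylinders. Hence almost every $z_0=(t_0,x_0)\in\OT$ satisfies
\begin{equation}\label{lebesgue}
\begin{gathered}
\lim_{\rho\to0}\frac1{|Q_\rho|}\int_{Q_\rho(z_0)}\Big(|\mu-\mu_*|^4+|\nabla\bv-\bL_*|^2+|\overline\bS-\bS_*|^{4/3}+|\delta-\delta_*|\Big)=0,\\
\limsup_{\rho\to0}\frac{\Lambda\big(\overline{Q_\rho(z_0)}\big)}{|Q_\rho|}<\infty,
\end{gathered}
\end{equation}
where $\mu_*,\bL_*,\bS_*,\delta_*$ are the values of $\mu,\nabla\bv,\overline\bS,\delta$ at $z_0$. Fix such a point and radii $\rho_m\to0$ with $\overline{Q_{\rho_m}(z_0)}\subset\OT$. On $Q_1$ define
\[
P_m(t,x):=(t_0+\rho_m^2t,\,x_0+\rho_mx),\qquad
\bw_m:=\rho_m^{-1}(\bv_{n_m}-\bv)\circ P_m,
\]
so that $\nabla\bw_m=(\nabla\bv_{n_m}-\nabla\bv)\circ P_m$. For each fixed $m$ we use the above convergences to choose the index $n_m$ so large that
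\begin{equation}\label{choice}
\begin{gathered}
\|\bw_m\|_{L^2(Q_1)}+\|(\mu_{n_m}-\mu)\circ P_m\|_{L^4(Q_1)}+\|\bC_{n_m}\circ P_m\|_{L^{4/3}(Q_1)}\le\frac1m,\\
\frac1{|Q_1|}\int_{Q_1}|\nabla\bw_m|^2\le\frac{\Lambda\big(\overline{Q_{\rho_m}(z_0)}\big)}{|Q_{\rho_m}|}+1,\\
\Big|\int_{Q_{1/2}}|\nabla\bw_m|-\int_{Q_{1/2}}\delta\circ P_m\Big|\le\frac1m.
\end{gathered}
\end{equation}
Then $\bw_m\to\mathbf 0$ in $L^2(Q_1)$, and $(\nabla\bw_m)$ is bounded in $L^2(Q_1)$. Rescaling \eqref{diff} yields
\begin{equation}\label{rescaled}
\int_{Q_1}\bw_m\cdot\partial_t\bphi=\int_{Q_1}\Big(\big(\bS_{n_m}-\overline\bS+\bC_{n_m}\big)\circ P_m\Big):\nabla\bphi
\end{equation}
for all $\bphi\in C^\infty_{0,\Div}(Q_1)$. The stress is affine in its first argument, and $\bN$ is Lipschitz continuous. Therefore
\begin{align*}
\big|\bS_{n_m}\circ P_m-\bS(\mu_*,\bL_*+\nabla\bw_m)\big|
&\le c\,|\mu_{n_m}\circ P_m-\mu_*|\,\big(|(\nabla\bv)\circ P_m|+|\nabla\bw_m|\big)\\
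&\quad+c\,(\nu+\mu_*)\,|(\nabla\bv)\circ P_m-\bL_*|.
\end{align*}
The first term on the right is the product of a null sequence in $L^4(Q_1)$ and a bounded sequence in $L^2(Q_1)$. The second one tends to zero in $L^2(Q_1)$. Together with \eqref{lebesgue} and \eqref{choice} this shows that
\[
\bG_m:=\big(\bS_{n_m}-\overline\bS+\bC_{n_m}\big)\circ P_m-\bS(\mu_*,\bL_*+\nabla\bw_m)+\bS_*
\]
tends to zero in $L^{4/3}(Q_1)$. Now set
\[
\bA(\bH):=\bS(\mu_*,\bL_*+\bH)-\bS(\mu_*,\bL_*)-(\nu+\mu_*)\bH^\top.
\]
By Lemma \ref{lemS} this map satisfies the hypotheses of Theorem \ref{compact}. For $\bphi\in C^\infty_{0,\Div}(Q_1)$ we have $\int_{Q_1}\nabla\bphi=\mathbf 0$ and $\int_{Q_1}\nabla\bw_m^\top:\nabla\bphi=0$. Since $\mu_*$ is a constant, \eqref{rescaled} is thus exactly \eqref{weq}. Theorem \ref{compact} with $s=4/3$ gives $\nabla\bw_m\to\mathbf 0$ in $L^1(Q_{1/2})$. By \eqref{lebesgue} and the last line of \eqref{choice}, $\delta_*=0$.

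Hence $\delta=0$ almost everywhere, which means that $\nabla\bv_n\to\nabla\bv$ in $L^1(\OT)$. Along a further subsequence the convergence holds almost everywhere. Consequently $\overline\bS=\bS(\mu,\nabla\bv)$, and \eqref{weakv} is proved. We may also assume that $\bv_n(t)\to\bv(t)$ in $H$ for almost every $t$. Then \eqref{enineq} follows from \eqref{energy} and Fatou's lemma.

\smallskip
\emph{The equation for $b$.}
By Assumption \ref{assR} we now know that $R_n\to R:=R(\cdot,b,\nabla\bv)$ almost everywhere. Let $K\subset\Omega$ be compact. The sequence $(R_n)$ is bounded in $L^{3/2}(I\times K)$, and $(h(b_n)R_n)$ is bounded in $L^{6/5}(I\times K)$. By Vitali's theorem they converge in $L^1(I\times K)$ to $R$ and $h(b)R$.

Let $\Phi\in\{\operatorname{id},\Theta\}$. Both $\Phi(b)$ and $(\nu+b)\Phi'(b)$ grow at most quadratically. By \eqref{conv}, $\Phi(b_n)$ and $(\nu+b_n)\Phi'(b_n)$ therefore converge strongly in $L^2(\OT)$. Moreover, $\Phi(T_n(b_0))\to\Phi(b_0)$ in $L^1(\Omega)$. We write \eqref{renorm} in its time-integrated form with $\psi\in C_0^\infty([0,T)\times\Omega)$. Then the terms which do not contain $|\nabla b_n|^2$ converge to $\mathcal L_\Phi(\psi)$ from \eqref{Ldef}. The coefficient $(\nu+b)\Phi''-\gamma\Phi'$ of the remaining term equals $-\gamma$ for $\Phi=\operatorname{id}$ and vanishes for $\Phi=\Theta$. Since $\nabla b_n\rightharpoonup\nabla b$ in $L^2(\OT)$,
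\[
\frac\gamma\sigma\int_{\OT}|\nabla b_n|^2\psi\to\frac\gamma\sigma\int_{\OT}|\nabla b|^2\psi+\int\psi\,d\mathfrak m.
\]
Thus both identities in \eqref{two} hold. The other hypotheses of Lemma \ref{defect} follow from the a priori estimates. Hence $\mathfrak m$ vanishes on $[0,T)\times\Omega$, and the first identity in \eqref{two} becomes \eqref{weakb}.
\end{proof}

\begin{remark}
By \eqref{weakv} and \eqref{weakb}, after a change on a null set of times, $\bv$ and $b$ are weakly continuous on $\bar I$ with values in $H$ and $L^3(\Omega)$, and they attain the initial data in this sense. We make no claim about uniqueness or regularity. For $b\equiv0$ the system \eqref{system} reduces to the three-dimensional Navier--Stokes equations, so these questions contain the corresponding ones for Leray--Hopf solutions.
\end{remark}

\end{document}
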